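\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{A converse to the multiplicative transference theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\vol}{vol}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}[1]{{#1}^\intercal}
\newcommand{\mbeta}{\beta_{\scriptscriptstyle M}}
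\newcommand{\malpha}{\alpha_{\scriptscriptstyle M}}

\begin{document}

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for two functions to be the exact orders of multiplicative approximation of a matrix and of its transpose. The functions are assumed to be mildly regular and to satisfy Gallagher's convergence condition. It turns out that, up to constant factors, German's transference theorem is the only restriction. For uniform exponents the situation is different: we improve German's inequality for vectors of every dimension and show that the new bound is attained at every point.
\end{abstract}

\section{History and aims}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, let $\tr\Theta$ be its transpose, and let $d=n+m$. We write $|\cdot|$ for the sup-norm and $\|\cdot\|$ for the distance to the nearest integer. For a non-zero $\vec x\in\Z^m$ put
\[ H(\vec x)=\prod_{j=1}^m\max(1,|x_j|),\qquad
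   \mu(\Theta,\vec x)=H(\vec x)\prod_{i=1}^n\|(\Theta\vec x)_i\|. \]
For $n=2$, $m=1$ this is the product $q\|q\alpha\|\|q\beta\|$ of the Littlewood conjecture.

\begin{definition}
For a function $f:[1,\infty)\to(0,1]$ set
\[ L(\Theta,f)=\liminf_{|\vec x|\to\infty}\frac{\mu(\Theta,\vec x)}{f(H(\vec x))}\,. \]
We say that $\Theta$ has \emph{exact order} $f$ if $0<L(\Theta,f)<\infty$.
\end{definition}

\begin{definition}
Let $\ell(t)=1+\log t$. The \emph{multiplicative exponent} and the \emph{logarithmic exponent} of $\Theta$ are
\begin{align*}
 \mbeta(\Theta)&=\tfrac mn\big(1+\sup\{a\geq0 \mid L(\Theta,t^{-a})<\infty\}\big),\\
 \lambda(\Theta)&=\sup\{a\geq0 \mid L(\Theta,\ell^{-a})<\infty\}.
\end{align*}
\end{definition}

The first relations between multiplicative approximation to $\Theta$ and to $\tr\Theta$ are due to Cassels and Swinnerton-Dyer \cite{csd} and to Schmidt and Wang \cite{sw}; see also Bugeaud \cite{bugeaud}. The general statement belongs to German \cite[Theorem 2]{german}. We quote the part we need, with $X^m=t$ and $U^n=\kappa^{d-1}/t$ in his notation.

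\begin{theorem}[German] \label{t:german}
Let $0<\kappa<1\leq t$. Suppose that a non-zero $\vec x\in\Z^m$ satisfies
\[ H(\vec x)\leq t,\qquad \prod_{i=1}^n\|(\Theta\vec x)_i\|\leq\kappa^{d-1}/t. \]
Then there is a non-zero $\vec y\in\Z^n$ with
\[ H(\vec y)\ll_d t\kappa^{1-m},\qquad \prod_{j=1}^m\|(\tr\Theta\vec y)_j\|\ll_d\kappa^m/t. \]
\end{theorem}

German deduced from it the inequality
\begin{equation} \label{eq:dyson}
 \mbeta(\tr\Theta)\geq\frac{n\mbeta(\Theta)+n-1}{(m-1)\mbeta(\Theta)+m}\,,
\end{equation}
its analogue for arbitrary functions, and its analogue for uniform exponents. He asked whether the last of these can be improved.

Theorem \ref{t:german} turns $\mu=\kappa^{d-1}$ into $\mu\ll\kappa$. Its proof works inside a single parallelepiped, while the region where $\mu$ is small is a union of unboundedly many essentially different ones. So one might hope to gain at least a logarithmic factor, and in problems of Littlewood type logarithmic factors are the whole question. Our aim is to show that no unbounded factor can be gained, and that there is no other relation between the two orders.

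For ordinary approximation, questions of this kind go back to Jarn\'\i k. He constructed vectors of prescribed order \cite{jarnik31} and proved that Khintchine's transference inequalities are sharp \cite{jarnik35}. The survey \cite{survey} describes later work, and \cite{moshchevitin} treats the related exponents of lattices. Like these classical constructions, ours places $\Theta$ close to a sequence of rational subspaces. Our measure estimates are of the kind used by Gallagher \cite{gallagher} and Sprind\v zuk \cite{sprindzuk}. The point is to make them lose only a constant factor on the approximations that transference forces.

One limitation should be stated at once. We work in the range where Gallagher's series converges, which on the logarithmic scale means $\lambda\geq d-1$. Smaller values of $\lambda$ do occur for $d=3$, by a theorem of Badziahin \cite{badziahin}. Our method does not reach them, and it says nothing about the Littlewood conjecture itself.

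\section{Statement of the main theorem}

From now on $d\geq3$. Call $f:[1,\infty)\to(0,1]$ \emph{regular} if it is non-increasing, tends to zero, and satisfies $f(2t)\gg f(t)$. For such a function there is a $C$ with
\begin{equation} \label{eq:doubling}
 f(s)\ll(t/s)^Cf(t),\qquad 1\leq s\leq t.
\end{equation}

\begin{definition} \label{def:class}
Let $\cF_k$ be the class of regular functions $f$ such that
\begin{equation} \label{eq:convergence}
 \sum_{j=1}^\infty j^{d-2}f(2^j)<\infty
\end{equation}
and one of the following two conditions holds:

(a) for some $\e\in(0,1)$ we have $s^{1-\e}f(s)^{k-1}\ll t^{1-\e}f(t)^{k-1}$ for $1\leq s\leq t$;

(b) the function $tf(t)^{k-1}$ is bounded.
\end{definition}

For $k=1$ condition (a) always holds. Each class $\cF_k$ contains all the functions $t^{-a}$ with $a>0$, and all the functions $\ell(t)^{-a}\ell(\ell(t))^{-2}$ with $a\geq d-1$.

Given regular $f$ and $g$, set
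\[ A=\liminf_{t\to\infty}\frac{g\big(t f(t)^{\frac{1-m}{d-1}}\big)^{d-1}}{f(t)}\,,\qquad
   B=\liminf_{t\to\infty}\frac{f\big(t g(t)^{\frac{1-n}{d-1}}\big)^{d-1}}{g(t)}\,. \]

\begin{theorem} \label{t:main}
Let $f\in\cF_n$ and $g\in\cF_m$.

\textup{(i)} There is an $n\times m$ matrix $\Theta$ of exact order $f$ whose transpose has exact order $g$ if and only if $A<\infty$ and $B<\infty$.

\textup{(ii)} If $A=B=0$, there is a matrix $\Theta$ with $L(\Theta,f)=L(\tr\Theta,g)=1$.

In both cases, whenever such matrices exist, there are continuum many of them.
\end{theorem}

The necessity in (i) is a restatement of Theorem \ref{t:german}.

\begin{lemma} \label{l:necessity}
Let $f$ and $g$ be regular. If $L(\Theta,f)<\infty$ and $L(\tr\Theta,g)>0$, then $A<\infty$.
\end{lemma}

\begin{proof}
If $\mu(\tr\Theta,\vec y)$ vanished for some $\vec y$, it would vanish for all multiples of $\vec y$. Hence $\mu(\tr\Theta,\vec y)\gg g(H(\vec y))$ for all $\vec y\neq\vec 0$.

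For some $C$ there are vectors $\vec x$ with arbitrarily large $t=H(\vec x)$ and $\mu(\Theta,\vec x)\leq Cf(t)$. Put $\kappa^{d-1}=Cf(t)$ and $s=tf(t)^{\frac{1-m}{d-1}}$. Theorem \ref{t:german} gives $\vec y\neq\vec 0$ with $H(\vec y)\ll s$ and
\[ \frac{g(s)}{s}\ll\frac{g(H(\vec y))}{H(\vec y)}\ll\prod_{j=1}^m\|(\tr\Theta\vec y)_j\|\ll\frac{\kappa^m}{t}\ll\frac\kappa s\,. \]
Thus $g(s)^{d-1}\ll f(t)$.
\end{proof}

\section{Corollaries}

\begin{corollary} \label{cor:log}
Let $a,b\in[d-1,\infty)$. A matrix with $\lambda(\Theta)=a$ and $\lambda(\tr\Theta)=b$ exists if and only if
\[ \frac a{d-1}\leq b\leq(d-1)a. \]
\end{corollary}

\begin{proof}
For necessity apply Lemma \ref{l:necessity} to $\ell^{-a+\e}$ and $\ell^{-b-\e}$, let $\e\to0$, and then interchange $\Theta$ and $\tr\Theta$. For sufficiency apply Theorem \ref{t:main} to $f(t)=\ell(t)^{-a}\ell(\ell(t))^{-2}$ and $g(t)=\ell(t)^{-b}\ell(\ell(t))^{-2}$.
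\end{proof}

The two forms of the Littlewood conjecture are equivalent, but their quantitative versions can differ by as much as a square. Taking $d=3$ and the functions $\ell^{-a}$, $\ell^{-2a}$ in Theorem \ref{t:main}, we obtain the following.

\begin{corollary}
For each $a>2$ there are $\alpha,\beta\in\R$ such that both numbers
\[ \liminf_{q\to\infty}\,q(\log q)^a\|q\alpha\|\|q\beta\|,\qquad
   \liminf_{|\vec y|\to\infty}H(\vec y)(\log H(\vec y))^{2a}\|y_1\alpha+y_2\beta\| \]
are positive and finite. The same is true with the exponents $a$ and $2a$ interchanged.
\end{corollary}

At the coarser level of power functions, let $f=t^{-a}$ and $g=t^{-b}$ with $a,b>0$. Then $A<\infty$ means that $b\geq a/(d-1+(m-1)a)$, which is exactly \eqref{eq:dyson}. So even when equality holds in \eqref{eq:dyson}, both matrices can have exact power orders, with no logarithmic factor on either side.

\section{The set of admissible matrices}

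We now start the proof of existence. Fix $f\in\cF_n$ and $g\in\cF_m$ with $A<\infty$. Fix also two parameters $c,\omega\in(0,1]$. Until the end of Section \ref{sec:proof}, implied constants may depend on $n,m,f,g,\omega$, but never on $c$. We regard $\Theta$ as a point of the torus $\T=(\R/\Z)^{nm}$ with Haar probability measure $\vol$.

\begin{lemma} \label{l:boxes}
Let $k\geq1$ and $0<\e\leq1$. There is an integer $l\geq0$ with $\e\leq2^{-l}\leq2^{k+1}\e$ and the following property. The set of $\vec z\in[0,1]^k$ with $z_1\cdots z_k<\e$ is covered by the boxes
\[ [0,\delta_1]\times\dots\times[0,\delta_k],\qquad \delta_j\in\{1,\tfrac12,\tfrac14,\dots\},\qquad \delta_1\cdots\delta_k=2^{-l}. \]
The number of these boxes is $O_k(\log^{k-1}(2/\e))$.
\end{lemma}

\begin{proof}
Take $l=\max(0,\lfloor\log_2(1/\e)\rfloor-k)$. The numbers $\lfloor\log_2(1/z_j)\rfloor$ are non-negative, possibly infinite, and their sum is at least $l$. Decrease them to non-negative integers $l_j$ with sum $l$, and put $\delta_j=2^{-l_j}$.
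\end{proof}

Write $E_k(\e)=\e\log^{k-1}(2/\e)$, and note that $E_k(c\e)\ll E_k(\e)$. For non-zero $\vec x\in\Z^m$ and $\vec y\in\Z^n$ set
\[ \e_{\vec x}=\frac{f(H(\vec x))}{H(\vec x)}\,,\qquad
   \cB_{\vec x}=\big\{\Theta \,\big|\, \mu(\Theta,\vec x)<cf(H(\vec x))\big\}, \]
\[ \e'_{\vec y}=\frac{g(H(\vec y))}{H(\vec y)}\,,\qquad
   \cB'_{\vec y}=\big\{\Theta \,\big|\, \mu(\tr\Theta,\vec y)<cg(H(\vec y))\big\}. \]
There are $O(2^j(j+1)^{m-1})$ vectors $\vec x$ with $2^j\leq H(\vec x)<2^{j+1}$. For each of them $\log(2/\e_{\vec x})\ll j+1$, by \eqref{eq:doubling}. The same holds for $\vec y$, so \eqref{eq:convergence} gives
\begin{equation} \label{eq:tail}
 S(Y):=\sum_{|\vec x|>Y}E_n(\e_{\vec x})+\sum_{|\vec y|>Y}E_m(\e'_{\vec y})\to0\quad\text{as }Y\to\infty.
\end{equation}

The vectors $\Theta\vec x$ and $\tr\Theta\vec y$ are uniformly distributed modulo $1$. By Lemma \ref{l:boxes}, $\vol\cB_{\vec x}\ll E_n(\e_{\vec x})$ and $\vol\cB'_{\vec y}\ll E_m(\e'_{\vec y})$. Hence we may fix $Y_0$ such that the closed set
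\[ \cG=\T\setminus\Big(\bigcup_{|\vec x|>Y_0}\cB_{\vec x}\cup\bigcup_{|\vec y|>Y_0}\cB'_{\vec y}\Big) \]
has positive measure for $c=1$, and therefore for every $c$. Let $\cK\subset\cG$ be the support of the restriction of $\vol$ to $\cG$. It is a non-empty compact set without isolated points, and
\begin{equation} \label{eq:lower}
 L(\Theta,f)\geq c,\qquad L(\tr\Theta,g)\geq c\qquad\text{for all }\Theta\in\cK.
\end{equation}
We shall find the required matrices in $\cK$ by Baire's theorem.

\section{Prescribing one approximation}

For a large prime $q$ set
\[ \vec x_q=(q,1,\dots,1)\in\Z^m,\qquad \kappa=f(q)^{\frac1{d-1}},\qquad
   \eta=\big(f(q)/q\big)^{1/n},\qquad T=\kappa/\eta. \]
Then
\begin{equation} \label{eq:T}
 T^n=q\kappa^{1-m}\geq q.
\end{equation}
Let $\cA_q$ be the open set of those $\Theta\in\T$ for which
\[ \Theta\vec x_q\equiv\vec w\pmod1\quad\text{with}\quad\vec w\in\big(\eta,(1+\omega)\eta\big)^n. \]
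On this set
\begin{equation} \label{eq:upper}
 \mu(\Theta,\vec x_q)\leq(1+\omega)^nf(H(\vec x_q)).
\end{equation}

Let $\PP_q$ be the normalized restriction of $\vol$ to $\cA_q$. Under $\PP_q$ the rows of $\Theta$ are independent and $\vec w$ is uniform in its cube. There are two cases.

If $m\geq2$, then $\vec w$ and the first $m-1$ columns of $\Theta$ are independent, and these columns are uniform modulo $1$. We put $\cZ_q=\varnothing$.

If $m=1$, then $\Theta=(\vec a+\vec w)/q$, where $\vec a$ is uniform in $(\Z/q\Z)^n$ and independent of $\vec w$. We let $\cZ_q$ be the event that some $a_i$ is zero, so that $\PP_q(\cZ_q)\leq n/q$.

The Fourier coefficient of $\PP_q$ at an integer matrix $K$ vanishes unless every row of $K$ is an integer multiple of $\vec x_q$. For $K\neq0$ this forces $|K|\geq q$. Therefore
\begin{equation} \label{eq:weak}
 \PP_q\to\vol\quad\text{weakly as }q\to\infty.
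\end{equation}

We shall repeatedly use the following fact. If a real random variable has an independent summand which is uniform on an interval of length $s$, then its density modulo $1$ is at most $1+1/s$.

\begin{lemma} \label{l:same}
For every $\vec x\neq\vec 0$ we have $\PP_q(\cB_{\vec x}\setminus\cZ_q)\ll E_n(\e_{\vec x})$.
\end{lemma}

\begin{proof}
Suppose first that $\vec x=k\vec x_q$ with $k\in\Z$ and $|k|\eta\leq1/4$. Then $\|kw_i\|=|k|w_i>\eta$. So $\mu(\Theta,\vec x)>q\eta^n=f(q)\geq f(H(\vec x))$, and the probability is zero.

In all other cases we show that each event $\|(\Theta\vec x)_i\|\leq\delta$, together with $a_i\neq0$ if $m=1$, has probability $O(\delta)$. The lemma then follows from Lemma \ref{l:boxes} and the independence of the rows.

If $\vec x=k\vec x_q$ and $|k|\eta>1/4$, the density of $kw_i$ modulo $1$ is at most $1+4/\omega$.

If $m\geq2$ and $\vec x\notin\Z\vec x_q$, then $\vec x$ and $\vec x_q$ are linearly independent. Hence $\Theta\vec x$ is uniform under $\PP_q$.

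Finally, let $m=1$ and $\vec x=k$ with $q\nmid k$. Then $(\Theta\vec x)_i=(ka_i+kw_i)/q$, and $ka_i$ is uniform modulo $q$. If $|k|\eta>1/4$, the density is again at most $1+4/\omega$. Otherwise $|kw_i|<1/2$, so for $a_i\neq0$ we have $\|(\Theta\vec x)_i\|\geq\frac12\|ka_i/q\|>0$. The probability is then at most $4\delta$.
\end{proof}

For $\tr\Theta$ there is an additional term. It comes from the identity $\langle\vec y,\Theta\vec x_q\rangle=\langle\tr\Theta\vec y,\vec x_q\rangle$.

\begin{lemma} \label{l:other}
Let $\vec y\neq\vec 0$, and if $m=1$ assume that $\vec y\notin q\Z^n$. Then for each fixed $\sigma\in(0,1)$
\[ \PP_q(\cB'_{\vec y})\ll_\sigma E_m(\e'_{\vec y})+r_\sigma(\vec y),\qquad
   r_\sigma(\vec y)=(c\e'_{\vec y})^{1-\frac\sigma m}\,q^{-\frac\sigma m}\,(\eta|\vec y|)^{\sigma-1}. \]
If $m=1$ and $\vec y=q\vec y'$, then $\PP_q(\cB'_{\vec y})\ll\e'_{\vec y}+\e'_{\vec y}/(\eta|\vec y'|)$.
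\end{lemma}

\begin{proof}
Put $\vec z=\tr\Theta\vec y$ and $\rho=\eta|\vec y|$. For $\delta_1,\dots,\delta_m\in(0,1]$ let $D=\max(q\delta_1,\delta_2,\dots,\delta_m)$. We claim that
\begin{equation} \label{eq:one_box}
 \PP_q\big(\|z_j\|\leq\delta_j,\ j=1,\dots,m\big)\ll\delta_1\cdots\delta_m\Big(1+\frac1{\max(\rho,D)}\Big).
\end{equation}

Let $m\geq2$. The variables $z_1,\dots,z_{m-1},\vec w$ are independent, the $z_j$ are uniform modulo $1$, and
\[ z_m\equiv\langle\vec y,\vec w\rangle-qz_1-z_2-\dots-z_{m-1}\pmod 1. \]
So the probability in \eqref{eq:one_box} is at most $\prod_{j<m}(2\delta_j)$ times the probability that
\[ \|\langle\vec y,\vec w\rangle-qu_1-u_2-\dots-u_{m-1}\|\leq\delta_m, \]
where the $u_j$ are uniform in $[-\delta_j,\delta_j]$, independent of each other and of $\vec w$. This sum has independent uniform summands on intervals of lengths $\omega\rho,2q\delta_1,2\delta_2,\dots,2\delta_{m-1}$. The last probability is therefore at most $2\delta_m(1+1/s)$ for each of these lengths $s$, and trivially for $s=\delta_m$ as well. This gives \eqref{eq:one_box}.

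Let $m=1$. Then $z_1=(\langle\vec y,\vec a\rangle+\langle\vec y,\vec w\rangle)/q$, with $\langle\vec y,\vec a\rangle$ uniform modulo $q$. Fixing $\vec w$ gives the bound $2\delta_1+1/q$. Moreover, the density of $z_1$ is at most the maximal density of $\langle\vec y,\vec w\rangle$ modulo $1$, which is at most $1+1/(\omega\rho)$. Again \eqref{eq:one_box} follows.

Now sum \eqref{eq:one_box} over the boxes of Lemma \ref{l:boxes} with $\e=c\e'_{\vec y}$. The first term contributes $O(E_m(\e'_{\vec y}))$. For the second term, note that the numbers $q\delta_1,\delta_2,\dots,\delta_m$ have the same geometric mean $\Lambda\asymp(qc\e'_{\vec y})^{1/m}$ for all the boxes, and that $D\geq\Lambda$. If $D<2^{j+1}\Lambda$, all these numbers lie between $2^{-(m-1)(j+1)}\Lambda$ and $2^{j+1}\Lambda$. This leaves only $O((j+1)^{m-1})$ boxes. Since $\max(\rho,D)\geq\rho^{1-\sigma}D^\sigma$, the second term contributes
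\[ \ll c\e'_{\vec y}\,\rho^{\sigma-1}\Lambda^{-\sigma}\sum_{j\geq0}(j+1)^{m-1}2^{-j\sigma}\ll_\sigma r_\sigma(\vec y). \]

The last statement of the lemma holds because in that case $z_1\equiv\langle\vec y',\vec w\rangle\pmod1$.
\end{proof}

\section{The resonant sum}

In this section we sum the additional terms. This is where the hypothesis on $A$ is used.

\begin{lemma} \label{l:primes}
There exist $\gamma\geq0$ with $\gamma(m-1)<1$, an infinite set $\cQ$ of primes, and bounded positive numbers $\nu_q$, $q\in\cQ$, such that
\begin{equation} \label{eq:majorant}
 g(h)\leq\nu_q\,\kappa\,\max\big(1,(T^n/h)^\gamma\big)\qquad\text{for all }h\geq1.
\end{equation}
If $A=0$, one can arrange that $\nu_q\to0$.
\end{lemma}

\begin{proof}
Suppose that $g$ satisfies condition (a) of Definition \ref{def:class}. Then $g(s)\ll(t/s)^\gamma g(t)$ for $s\leq t$, with $\gamma=(1-\e)/(m-1)$ if $m\geq2$, and with $\gamma$ given by \eqref{eq:doubling} if $m=1$. So \eqref{eq:majorant} holds with $\nu_q$ equal to a constant times $g(T^n)/\kappa$. Let $t$ run through a sequence realizing the lower limit $A$, and choose primes $q\in[t,2t]$. Then $T^n\geq tf(t)^{\frac{1-m}{d-1}}$ and $\kappa^{d-1}\gg f(t)$, whence $\limsup\nu_q^{d-1}\ll A$.

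Suppose that $g$ satisfies (b), so that $m\geq2$. Then $g(h)\ll h^{-\gamma}$ for every $\gamma<1/(m-1)$. Hence \eqref{eq:majorant} holds with $\nu_q$ equal to a constant times
\[ T^{-n\gamma}/\kappa=q^{-\gamma}\kappa^{\gamma(m-1)-1}. \]
By \eqref{eq:doubling} this tends to zero if $\gamma$ is close enough to $1/(m-1)$.
\end{proof}

Choose $\sigma_1\in(0,1)$ close to $0$ and $\sigma_2\in(0,1)$ close to $1$, so that
\begin{equation} \label{eq:sigmas}
 \frac{\sigma_1}m-\frac{1-\sigma_1}n<0<\frac{\sigma_2}m-\frac{1-\sigma_2}n-\gamma\Big(1-\frac{\sigma_2}m\Big).
\end{equation}
This is possible because at $\sigma_2=1$ the right-hand side equals $(1-\gamma(m-1))/m>0$. Put $r=\min(r_{\sigma_1},r_{\sigma_2})$.

\begin{lemma} \label{l:sum}
There is a $\tau>0$ such that the following holds for all $q\in\cQ$ with $c\nu_q\leq1$.

\textup{(i)} $\sum_{\vec y\neq\vec 0}r(\vec y)\ll(c\nu_q)^\tau$.

\textup{(ii)} For every set $X\subset\Z^n\setminus\{\vec 0\}$ and every $M\geq1$,
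\[ \sum_{\vec y\in X}r(\vec y)\ll M^{-\tau/2}+\frac Mq\,\#\{\vec y\in X \mid |\vec y|\leq M^2T\}. \]

\textup{(iii)} If $m=1$, then $\sum_{\vec y'\neq\vec 0}\e'_{q\vec y'}/(\eta|\vec y'|)\ll q^{-1/2}$.
\end{lemma}

\begin{proof}
Put $h=H(\vec y)$, $u=h/T^n$ and $v=|\vec y|/h^{1/n}\geq1$. Then $\eta|\vec y|=\kappa u^{1/n}v$ and, by \eqref{eq:T}, $h/q=u\kappa^{1-m}$. Substituting, we get
\[ r_\sigma(\vec y)=\frac1h\Big(\frac{cg(h)}\kappa\Big)^{1-\frac\sigma m}
   u^{\frac\sigma m-\frac{1-\sigma}n}\,v^{\sigma-1}. \]
Use $\sigma_1$ if $u\geq1$ and $\sigma_2$ if $u<1$. By \eqref{eq:majorant} and \eqref{eq:sigmas}, for some $\tau>0$,
\begin{equation} \label{eq:r}
 r(\vec y)\ll(c\nu_q)^\tau\,h^{-1}\min(u,1/u)^\tau\,v^{-\tau}.
\end{equation}

Consider the vectors with $2^j\leq u<2^{j+1}$ and $2^i\leq v<2^{i+1}$. Each number $\max(1,|y_k|)$ lies between $v^{1-n}h^{1/n}$ and $vh^{1/n}$, and so in one of $O(i+1)$ dyadic intervals. Each choice of these $n$ intervals accounts for $O(h)$ vectors. Hence all these vectors contribute
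\[ \ll(c\nu_q)^\tau(i+1)^n\,2^{-\tau(|j|+i)}. \]
Summing over $j\in\Z$ and $i\geq0$ gives (i). The same sum shows that the vectors with $\max(u,1/u,v)>M$ contribute $O(M^{-\tau/2})$. All other vectors satisfy $|\vec y|\leq M^2T$ and $r(\vec y)\ll M/T^n\leq M/q$. This gives (ii).

If $m=1$, then $n\geq2$, $T^n=q$ and $g(q)\ll\kappa$. Since $H(q\vec y')\geq qH(\vec y')$, the sum in (iii) is at most
\[ \frac{g(q)}{q\eta}\sum_{\vec y'\neq\vec 0}H(\vec y')^{-1-1/n}\ll\frac Tq\leq q^{-1/2}. \qedhere \]
\end{proof}

When $A>0$, the bound in (i) need not tend to zero with $q$. To use it inside an arbitrarily small cube we have to gain the volume of that cube. The next lemma does this.

\begin{lemma} \label{l:local}
Let $U\subset\T$ be an open cube. For each large prime $q$ there is a set $X_q\subset\Z^n\setminus\{\vec 0\}$ such that
\[ \PP_q(\cB'_{\vec y}\cap U)\leq2\vol(U)\,\PP_q(\cB'_{\vec y})\qquad\text{for all non-zero }\vec y\notin X_q. \]
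For each fixed $M$, the number of $\vec y\in X_q$ with $|\vec y|\leq M^2T$ is $O_{U,M}(\sqrt q)$.
\end{lemma}

\begin{proof}
Choose a trigonometric polynomial $\varphi\geq\mathbf 1_U$ on $\T$ with integral at most $2\vol(U)$. Let all its frequencies $K$ satisfy $|K|\leq N$. Define $X_q$ as the set of $\vec y\neq\vec 0$ for which some non-zero integer matrix $K$ with $|K|\leq N$ has the form
\begin{equation} \label{eq:K}
 K=\vec s\,\tr{\vec x_q}+\vec y\,\tr{\vec b},\qquad\vec s\in\Z^n,\ \vec b\in\Z^m.
\end{equation}
The indicator of $\cA_q\cap\cB'_{\vec y}$ depends only on $\Theta\vec x_q$ and $\tr\Theta\vec y$. So its Fourier coefficients are supported on the matrices \eqref{eq:K}. For $\vec y\notin X_q$ this gives
\[ \int_{\cB'_{\vec y}}\varphi\,d\PP_q=\PP_q(\cB'_{\vec y})\int_\T\varphi, \]
which proves the inequality.

To count $X_q$, fix $K$ and let $q>N$. Suppose that $m\geq2$. The vectors $\vec e_1-q\vec e_m$ and $\vec e_j-\vec e_m$, $1<j<m$, are orthogonal to $\vec x_q$. Since $0<|K|<q$, one of them, say $\vec u$, satisfies $K\vec u\neq\vec 0$. By \eqref{eq:K}, $K\vec u=\langle\vec b,\vec u\rangle\vec y$. Thus $\vec y$ is obtained by dividing a fixed non-zero integer vector of size at most $2Nq$ by an integer. There are $O(\sqrt{Nq})$ ways to do so.

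Suppose that $m=1$. Then $K\equiv b\vec y\pmod q$ with $q\nmid b$. Choose $i$ with $K_i\neq0$. The residue of $\vec y$ modulo $q$ is determined by $y_i$. Since $T=q^{1/n}\leq\sqrt q$, for large $q$ there are $O(M^2\sqrt q)$ such vectors with $|\vec y|\leq M^2T$.
\end{proof}

\section{Proof of Theorem \ref{t:main}} \label{sec:proof}

Necessity in (i) follows from Lemma \ref{l:necessity}, applied to $\Theta$ and to $\tr\Theta$. For existence put $\nu=\limsup_{q\in\cQ}\nu_q$. This number does not depend on $c$ or $\omega$.

\begin{lemma} \label{l:dense}
There is a $c_0=c_0(n,m,f,g,\omega)\in(0,1)$ with the following property. If $c\nu<c_0$, then every open set $V\subset\T$ which meets $\cK$ also meets $\cK\cap\cA_q$ for all large $q\in\cQ$.
\end{lemma}

\begin{proof}
The set $\cG\cap V$ has positive measure. By Lebesgue's density theorem there is an open cube $U\subset V$ with $\vol(\cG\cap U)\geq\frac12\vol(U)$.

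For $Y>Y_0$ let $\cG_Y\supset\cG$ be defined like $\cG$, but using only the vectors of size at most $Y$. The boundary of $\cG_Y\cap U$ has measure zero. So by \eqref{eq:weak}
\[ \lim_{q\to\infty}\PP_q(\cG_Y\cap U)\geq\tfrac12\vol(U). \]
Furthermore,
\[ \PP_q\big((\cG_Y\setminus\cG)\cap U\big)\leq\PP_q(\cZ_q)+\sum_{|\vec x|>Y}\PP_q(\cB_{\vec x}\setminus\cZ_q)
   +\sum_{|\vec y|>Y}\PP_q(\cB'_{\vec y}\cap U). \]
By Lemmas \ref{l:same}, \ref{l:other}, \ref{l:local} and Lemma \ref{l:sum}(iii), the right-hand side is
\[ \ll q^{-1/2}+S(Y)+\vol(U)\sum_{\vec y\neq\vec 0}r(\vec y)+\sum_{\vec y\in X_q}r(\vec y). \]
The first sum is $O((c\nu_q)^\tau)$, by Lemma \ref{l:sum}(i). By Lemma \ref{l:sum}(ii) and Lemma \ref{l:local}, the second is $O(M^{-\tau/2})+O_{U,M}(q^{-1/2})$ for every $M$, so it tends to zero.

Now let $q\to\infty$ in $\cQ$, and then let $Y\to\infty$. In view of \eqref{eq:tail},
\[ \liminf_{q\in\cQ}\PP_q(\cG\cap U)\geq\vol(U)\big(\tfrac12-C(c\nu)^\tau\big), \]
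where $C$ depends neither on $U$ nor on $c$. The right-hand side is positive if $c_0$ is small enough. Then $\cG\cap U\cap\cA_q$ has positive measure for all large $q\in\cQ$. It meets $\cK$, because $\vol(\cG\setminus\cK)=0$.
\end{proof}

Suppose that $c\nu<c_0$. By Lemma \ref{l:dense}, for each $N$ the set $\bigcup_{q>N}(\cA_q\cap\cK)$ is open and dense in $\cK$. Together with \eqref{eq:upper} this shows that
\begin{equation} \label{eq:res1}
 L(\Theta,f)\leq(1+\omega)^n\quad\text{on a residual subset of }\cK.
\end{equation}
The definition of $\cK$ is symmetric under transposition. So if $B<\infty$, the same argument gives numbers $\nu'$ and $c_0'$ such that $c\nu'<c_0'$ implies
\begin{equation} \label{eq:res2}
 L(\tr\Theta,g)\leq(1+\omega)^m\quad\text{on a residual subset of }\cK.
\end{equation}

To prove (i), take $\omega=1$ and then $c$ so small that $c\nu<c_0$ and $c\nu'<c_0'$. By \eqref{eq:lower}, \eqref{eq:res1} and \eqref{eq:res2}, both orders are exact on a residual subset of $\cK$.

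In case (ii) we have $\nu=\nu'=0$. Take $c=1$. Then \eqref{eq:res1} and \eqref{eq:res2} hold for every $\omega$, while $\cK$ does not depend on $\omega$. Intersecting over $\omega=1,\frac12,\frac13,\dots$ and using \eqref{eq:lower}, we get $L(\Theta,f)=L(\tr\Theta,g)=1$ on a residual subset of $\cK$.

A residual subset of a non-empty perfect compact metric space has the cardinality of the continuum. The theorem is proved.

\section{On uniform exponents}

\begin{definition}
The \emph{uniform multiplicative exponent} $\malpha(\Theta)$ is the supremum of those $\gamma$ for which the system
\[ H(\vec x)\leq t^m,\qquad\prod_{i=1}^n\|(\Theta\vec x)_i\|\leq t^{-n\gamma} \]
has a non-zero solution $\vec x\in\Z^m$ for every large $t$.
\end{definition}

German \cite{german} showed that \eqref{eq:dyson} holds with $\malpha$ in place of $\mbeta$. For $m=1$ it reads $\malpha(\tr\Theta)\geq n\malpha(\Theta)+n-1$. The next theorem shows that this bound is sharp precisely for $\malpha(\Theta)\leq1+1/n$, and gives the sharp bound for larger values. We do not determine the sharp bound in the opposite direction, from a row to a column.

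\begin{theorem} \label{t:uniform}
Let $m=1$, $n\geq2$, and
\[ \Phi(a)=\max\Big(\frac{a+n-1}n\,,\ \frac{a+n-3}{n-1}\Big). \]
Then
\begin{equation} \label{eq:uniform}
 \malpha(\tr\Theta)\geq n\,\Phi\big(n\malpha(\Theta)\big).
\end{equation}
For every $a\in[1,\infty)$ there is a column $\Theta$ with $\malpha(\Theta)=a/n$ for which equality holds.
\end{theorem}

The inequality is proved by comparing two consecutive best approximations, an idea of Jarn\'\i k \cite{jarnik38}. The examples alternate between two kinds of approximation, like Khintchine's singular vectors \cite{khintchine}. They rest on the following lemma.

\begin{lemma} \label{l:xi}
Fix $a>1$ and a positive integer $e$. For each large $Q$ put
\[ w=\frac{a-1}{n-1}\,,\qquad\delta=\frac{Q^{-w}}{4e}\,,\qquad\Delta=Q^{-\Phi(a)}(\log Q)^{-n}. \]
There is a vector $\pmb\xi$ with $\xi_1=e/Q$ and $\xi_2,\dots,\xi_n\in(\delta,2\delta)$ such that $\|\langle\vec y,\pmb\xi\rangle\|>\Delta$ for all non-zero $\vec y\in\Z^n$ with $H(\vec y)\leq Q/(4e)$.
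\end{lemma}

\begin{proof}
Choose $\xi_2,\dots,\xi_n$ independently and uniformly. Write $\vec y=(y_1,\vec y')$. Note that $|y_1\xi_1|\leq1/4$ and $\Delta<1/Q$. If $\vec y'=\vec 0$, the inequality always holds.

Otherwise put $h=H(\vec y')\leq Q$ and $\rho=\delta|\vec y'|\gg Q^{-w}h^{1/(n-1)}$. The inequality fails with probability at most $2\Delta(1+1/\rho)$. The vectors with $\rho\geq1/(16n)$ therefore contribute $O(\Delta Q\log^{n-1}Q)$ in total.

If $\rho<1/(16n)$, then $|\langle\vec y,\pmb\xi\rangle|<1/2$, so failure requires $|y_1|e/Q\leq2n\rho+\Delta$. For a given $\vec y'$ this leaves $O(\min(1+Q\rho,\,Q/h))$ values of $y_1$. Their contribution is
\[ \ll\Delta\Big(\frac1\rho+\min\Big(Q,\frac Q{h\rho}\Big)\Big). \]
Here
\[ \frac1\rho\ll\frac{Q^{w+\frac{n-2}{n-1}}}h=\frac{Q^{\frac{a+n-3}{n-1}}}h\,,\qquad
   \min\Big(Q,\frac Q{h\rho}\Big)\leq Q\,(h\rho)^{-\frac{n-1}n}\ll\frac{Q^{\frac{a+n-1}n}}h\,. \]
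The sum of $1/h$ over all $\vec y'$ with $h\leq Q$ is $O(\log^{n-1}Q)$. So the total probability of failure is $O(1/\log Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
Let $\theta_1,\dots,\theta_n$ be the entries of $\Theta$, and put $P(q)=\prod_i\|q\theta_i\|$.

\emph{The inequality.} The first term of $\Phi$ gives German's bound, so we may assume that $n\malpha(\Theta)>n+1$. We may also assume that all the $\theta_i$ are irrational, since otherwise $\malpha(\tr\Theta)=\infty$. Take $a$ with $2<a<n\malpha(\Theta)$.

Let $q_1<q_2<\dots$ be the positive integers at which $P$ attains a new strict minimum. Then $P(q_k)\leq q_{k+1}^{-a}$ for all large $k$. Since $P(q_{k+1})<P(q_k)$, there is an $i$ with $\|q_{k+1}\theta_i\|<\|q_k\theta_i\|$. Let $p$ and $p'$ be the integers nearest to $q_k\theta_i$ and $q_{k+1}\theta_i$. Then $p/q_k\neq p'/q_{k+1}$, and so
\[ 1\leq|q_{k+1}p-q_kp'|\leq2q_{k+1}\|q_k\theta_i\|. \]
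For $q_k\leq t<q_{k+1}$ it follows that $\prod_{j\neq i}\|q_k\theta_j\|\leq2t^{1-a}$.

Apply Theorem \ref{t:german} to the column obtained by deleting $\theta_i$, with $\kappa^{n-1}=2t^{2-a}$. (For $n=2$ its conclusion is trivial.) Putting $y_i=0$, we get a non-zero $\vec y\in\Z^n$ with
\[ H(\vec y)\ll t,\qquad\|\tr\Theta\vec y\|\ll\kappa/t\ll t^{-\frac{a+n-3}{n-1}}. \]
This holds for every large $t$. Letting $a\to n\malpha(\Theta)$, we obtain \eqref{eq:uniform}.

\emph{Sharpness.} For $a=1$ almost every $\Theta$ will do. Indeed, by the Borel--Cantelli lemma $\mbeta(\Theta)=1/n$ and $\mbeta(\tr\Theta)=n$ almost everywhere, and the uniform exponents then have the same values by Dirichlet's theorem.

Let $a>1$. We construct integers $q_1<Q_1\leq q_2<Q_2\leq\dots$ with $\log Q_k>q_k$, and nested closed cubes $W_k\subset\R^n$ with centres $\vec p_k/q_k$, $\vec p_k\in\Z^n$. We require that every $\Theta\in W_{k+1}$ satisfies
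\begin{gather}
 P(q_k)<Q_k^{-a}, \label{eq:u1} \\
 \|\tr\Theta\vec y\|>q_k^{-1}Q_k^{-\Phi(a)}(\log Q_k)^{-n}\quad\text{if }\vec y\neq\vec 0,\ H(\vec y)\leq Q_k/(4q_k), \label{eq:u2} \\
 \|Q_k\theta_1\|\leq q_{k+1}^{-a}. \label{eq:u3}
\end{gather}

Start with any cube $W_1$ with rational centre. Suppose that $W_k$ is given. Let $p$ be the first coordinate of $\vec p_k$, and let $e=\gcd(p,q_k)$. Choose integers $r$ and $Q_k$ with $q_kr-pQ_k=e$ and $Q_k$ large. Take $\pmb\xi$ from Lemma \ref{l:xi} with $Q=Q_k$, and put $\Theta^*=(\vec p_k+\pmb\xi)/q_k$. This point is interior to $W_k$, and its first coordinate is $r/Q_k$. It satisfies \eqref{eq:u1} because $\xi_1\cdots\xi_n<Q_k^{-a}$. It satisfies \eqref{eq:u2} because $q_k\|\langle\vec y,\Theta^*\rangle\|\geq\|\langle\vec y,\pmb\xi\rangle\|$.

Both conditions hold on an open neighbourhood of $\Theta^*$ contained in $W_k$. Choose a rational point in this neighbourhood with first coordinate $r/Q_k$, and write it as $\vec p_{k+1}/q_{k+1}$ with $q_{k+1}\geq Q_k$. Any sufficiently small cube $W_{k+1}$ with this centre satisfies \eqref{eq:u3} as well.

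Let $\Theta$ lie in all the $W_k$. Use \eqref{eq:u1} for $q_k\leq t\leq Q_k$, and \eqref{eq:u3} for $Q_k\leq t\leq q_{k+1}$. This gives $\malpha(\Theta)\geq a/n$. By \eqref{eq:u2} and the inequality $q_k<\log Q_k$ we have $\malpha(\tr\Theta)\leq n\Phi(a)$. Since $\Phi$ is strictly increasing, \eqref{eq:uniform} turns both bounds into equalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{badziahin}
D.~Badziahin, \emph{On multiplicatively badly approximable numbers}, Mathematika \textbf{59} (2013), 31--55.

\bibitem{bugeaud}
Y.~Bugeaud, \emph{Multiplicative Diophantine approximation}, in: Dynamical systems and Diophantine approximation, S\'emin. Congr. \textbf{19}, Soc. Math. France, 2009, 105--125.

\bibitem{csd}
J.\,W.\,S.~Cassels, H.\,P.\,F.~Swinnerton-Dyer, \emph{On the product of three homogeneous linear forms and indefinite ternary quadratic forms}, Philos. Trans. Roy. Soc. London Ser. A \textbf{248} (1955), 73--96.

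\bibitem{gallagher}
P.~Gallagher, \emph{Metric simultaneous Diophantine approximation}, J. London Math. Soc. \textbf{37} (1962), 387--390.

\bibitem{german}
O.\,N.~German, \emph{Transference inequalities for multiplicative Diophantine exponents}, Proc. Steklov Inst. Math. \textbf{275} (2011), 216--228.

\bibitem{survey}
O.\,N.~German, \emph{Geometry of Diophantine exponents}, Russian Math. Surveys \textbf{78} (2023), 273--347.

\bibitem{jarnik31}
V.~Jarn\'\i k, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. \textbf{33} (1931), 505--543.

\bibitem{jarnik35}
V.~Jarn\'\i k, \emph{\"Uber einen Satz von A.~Khintchine}, Prace Mat.-Fiz. \textbf{43} (1936), 151--166; second part, Acta Arith. \textbf{2} (1936), 1--22.

\bibitem{jarnik38}
V.~Jarn\'\i k, \emph{Zum Khintchineschen ``\"Ubertragungssatz''}, Trav. Inst. Math. Tbilissi \textbf{3} (1938), 193--212.

\bibitem{khintchine}
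A.~Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo \textbf{50} (1926), 170--195.

\bibitem{moshchevitin}
N.~Moshchevitin, \emph{On Diophantine exponents of lattices}, arXiv:2512.24913.

\bibitem{sw}
W.\,M.~Schmidt, Y.~Wang, \emph{A note on a transference theorem of linear forms}, Sci. Sinica \textbf{22} (1979), 276--280.

\bibitem{sprindzuk}
V.\,G.~Sprind\v zuk, \emph{Metric theory of Diophantine approximations}, Winston, Washington, 1979.

\end{thebibliography}

\end{document}
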